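\documentclass[12pt]{amsart}
\usepackage{amsthm, amssymb}

\theoremstyle{plain} \numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}

\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem*{exam}{Example}
\newtheorem*{rema}{Remark}

\def\Z{\mathbb Z}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Si{\Sigma}
\def\De{\Delta}
\def\la{\lambda}
\def\1{\mathbf 1}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}
\title{Topological toric manifolds as orbit closures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ishida, Fukukawa and Masuda that omnioriented topological toric manifolds correspond bijectively to complete non-singular topological fans. The manifold attached to a fan is obtained as the closure of a single $(\C^*)^n$-orbit in a product of spheres, one sphere for each maximal cone. This space is compact and Hausdorff by construction, and any topological toric manifold is identified with it by the maps which collapse the complements of the invariant charts.
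\end{abstract}

\maketitle

\section{Introduction}

Compact non-singular toric varieties are classified by complete non-singular fans (see \cite{fult93}). Ishida, Fukukawa and Masuda \cite{ifm13} found that a classification of the same kind survives when algebraic actions of $G=(\C^*)^n$ are replaced by smooth ones. They consider the following manifolds.

\begin{defi}
Let $G$ act smoothly and effectively on a closed smooth $2n$-manifold $X$, with an open dense orbit. Then $X$ is a \emph{topological toric manifold} if it has a finite cover by invariant open sets, each equivariantly diffeomorphic to a sum of smooth representations of $G$ of complex dimension one.
\end{defi}

On the combinatorial side, the primitive edge vectors of a fan are replaced by smooth homomorphisms $\C^*\to G$, and the resulting object is called a topological fan. We recall this notion and that of an omniorientation in Sections~\ref{sect:2} and~\ref{sect:3}. The main theorem of \cite{ifm13} reads as follows.

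\begin{theo}[{\cite[Theorem 8.1]{ifm13}}; Theorem~\ref{theo:class} below] \label{theo:main}
There are mutually inverse bijections $X\mapsto\De(X)$ and $\De\mapsto X(\De)$ between the isomorphism classes of omnioriented topological toric manifolds of dimension $2n$ and the equivalence classes of complete non-singular topological fans of dimension $n$.
\end{theo}

Two routes to this theorem are in the literature. The original one, reviewed in \cite[\S7.5]{bu-pa15}, defines $X(\De)$ by the quotient construction of Cox \cite{cox95}. It develops a calculus of exponents in a non-commutative ring, uses it to find charts on the quotient, and then proves separately that the quotient is Hausdorff and that it is compact. Panov \cite{pano24} treats the last two questions for general exponential actions. The other route is indicated by Zung and Minh \cite[\S7]{zu-mi14}, who glue local models within their theory of nondegenerate $\R^n$-actions. In both, one assembles a space by making identifications and must then control its topology.

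In this paper we make no identifications. Suppose that $X$ is given, with invariant charts $U_I\cong\C^n$. Collapsing the complement of $U_I$ to a point gives an equivariant map $X\to\C^n\cup\{\infty\}=S^{2n}$. Together these maps embed $X$ in a product of spheres, and the image is the closure of the orbit of the point all of whose coordinates are $1$. That description involves only the fan, so we take it as the definition of $X(\De)$. Then $X(\De)$ is compact and Hausdorff from the outset, its charts are the projections to the factors, and the isomorphism $X\cong X(\De(X))$ is the collapse map itself. Only one estimate is needed (Lemma~\ref{lemm:key}).

We also use the axioms of a complete fan in the form of a single statement: each vector is in exactly one way a non-negative combination of edge vectors of a cone. One accumulation point verifies this statement for $\De(X)$, so we need not know that $X$ is simply connected or that intersections of characteristic submanifolds are connected. The ring of exponents and the separation lemma for cones are not used either. The proof relies on no result of \cite{ifm13} or of toric geometry.

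Several ingredients are borrowed. The definition of $\De(X)$ and the description of charts in Section~\ref{sect:3} follow \cite[\S3]{ifm13}. Reading off a fan from degenerations along one-parameter subgroups is classical, see \cite[\S\S2.3--2.4]{fult93} and \cite[Lemma 3.5]{ifm13}. Collapse maps are a standard device for embedding a compact manifold in a product of spheres \cite[Corollary A.9]{hatc02}. Our estimate is a relative of the properness argument of Panov and Ustinovsky \cite[Theorem 2.2]{pa-us12}, which works with sequences and a separating linear function. The contribution here is to use the orbit closure as the construction, which gives existence and uniqueness together.

The sections are arranged as follows. Section~\ref{sect:2} concerns topological fans. We define $\De(X)$ in Section~\ref{sect:3} and $X(\De)$ in Section~\ref{sect:4}, and prove Theorem~\ref{theo:main} in Section~\ref{sect:5}. In Section~\ref{sect:6} we check that our $X(\De)$ agrees with the quotient of \cite{ifm13}, so that the two bijections are the same.

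\section{Smooth homomorphisms and topological fans} \label{sect:2}

Throughout, $n\ge1$ and all homomorphisms are smooth. Since $\C^*=\R_{>0}\times S^1$, a homomorphism $\beta_i\colon\C^*\to G$ can be written, coordinate by coordinate, as
\[
\beta_i(h)=|h|^{b_i+\sqrt{-1}c_i}(h/|h|)^{v_i}
\]
with unique $b_i,c_i\in\R^n$ and $v_i\in\Z^n$. For a finite family $\{\beta_i\}_{i\in I}$ we set
\[
\la_I\colon(\C^*)^I\to G,\quad \la_I(z):=\prod_{i\in I}\beta_i(z_i),\qquad
\angle b_I:=\sum_{i\in I}\R_{\ge0}\,b_i.
\]

\begin{lemm} \label{lemm:basis}
Let $|I|=n$. Then $\la_I$ is an isomorphism if and only if $\{b_i\}_{i\in I}$ is a basis of $\R^n$ and $\{v_i\}_{i\in I}$ is a basis of $\Z^n$.
\end{lemm}

\begin{proof}
Write $z=\exp(x+\sqrt{-1}y)$ with $x\in\R^I$ and $y\in(\R/2\pi\Z)^I$, and similarly in $G$. Then $\la_I$ is $(x,y)\mapsto(Bx,Cx+Vy)$, where $B,C,V$ have columns $b_i,c_i,v_i$. This map is an isomorphism exactly when $B$ is invertible and $V$ induces an isomorphism of tori, that is, $\det V=\pm1$.
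\end{proof}

When $\la_I$ is an isomorphism, we put $\chi_I:=\la_I^{-1}$ and let $g\in G$ act on $\C^I$ through coordinatewise multiplication by $\chi_I(g)$. Thus $\beta_i(h)$ multiplies $z_i$ by $h$ and leaves the other coordinates alone. We write $\1=(1,\dots,1)\in\C^I$ and denote by $D^I\subset\C^I$ the closed unit polydisk. The homomorphism
\[
\ell\colon G\to\R^n,\qquad \ell(g):=(-\log|g_1|,\dots,-\log|g_n|)
\]
is onto and sends $\beta_i(h)$ to $(-\log|h|)\,b_i$. Therefore
\begin{equation} \label{log}
\ell(g)=\sum_{i\in I}\bigl(-\log|\chi_I(g)_i|\bigr)\,b_i .
\end{equation}
In particular, $\chi_I(g)\in D^I$ if and only if $\ell(g)\in\angle b_I$.

\begin{defi}[\cite{ifm13}]
Let $\Si$ be a simplicial complex of dimension $n-1$ with vertex set $[m]=\{1,\dots,m\}$ and $\emptyset\in\Si$, and let $\beta=(\beta_1,\dots,\beta_m)$ be homomorphisms $\C^*\to G$. The pair $\De=(\Si,\beta)$ is a \emph{complete non-singular topological fan} of dimension $n$ if
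\begin{enumerate}
\item[(F1)] for each $K\in\Si$, the family $\{b_i\}_{i\in K}$ is linearly independent and $\{v_i\}_{i\in K}$ extends to a basis of $\Z^n$;
\item[(F2)] $\angle b_K\cap\angle b_L=\angle b_{K\cap L}$ for all $K,L\in\Si$;
\item[(F3)] the cones $\angle b_K$, $K\in\Si$, cover $\R^n$.
\end{enumerate}
Two such fans are \emph{equivalent} if they differ by a renumbering of the vertices.
\end{defi}

Let $\Si^{(n)}$ be the set of simplices with $n$ vertices. By an \emph{expansion} of $u\in\R^n$ we mean a vector $t\in(\R_{\ge0})^m$ such that $u=\sum_it_ib_i$ and the support $\{i\mid t_i>0\}$ belongs to $\Si$.

\begin{lemm} \label{lemm:expansion}
Assume {\rm(F1)}. Then {\rm(F2)} and {\rm(F3)} hold if and only if every vector of $\R^n$ has exactly one expansion. In this case every simplex of $\Si$ is contained in a member of $\Si^{(n)}$.
\end{lemm}

\begin{proof}
A vector lies in $\angle b_K$ if and only if it has an expansion supported in $K$, and by (F1) it has at most one such expansion. Hence (F3) amounts to the existence of expansions and (F2) to their uniqueness. If both hold, the union of the cones $\angle b_I$, $I\in\Si^{(n)}$, is closed and contains the complement of finitely many proper subspaces, so it is $\R^n$. For $K\in\Si$, the vector $\sum_{i\in K}b_i$ therefore has an expansion supported in some $I\in\Si^{(n)}$, and uniqueness gives $K\subset I$.
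\end{proof}

\section{The topological fan of a topological toric manifold} \label{sect:3}

Let $X$ be a topological toric manifold of dimension $2n$, and fix a point $\iota$ of the open dense orbit. By a \emph{chart} we mean an invariant open set with an equivariant diffeomorphism to $\C^n$, on which $G$ acts coordinatewise through a homomorphism $\chi\colon G\to(\C^*)^n$. A chart contains the dense orbit, so $\chi$ is injective by effectiveness. Being an injective homomorphism between connected Lie groups of equal dimension, $\chi$ is an isomorphism. The open orbit thus corresponds to $(\C^*)^n$, and we always rescale the coordinates so that $\iota$ corresponds to $\1$. We put
\[
\gamma_k(h):=\chi^{-1}(1,\dots,1,h,1,\dots,1)\qquad\text{($h$ in the $k$-th place)}.
\]
The group $\gamma_k(\C^*)$ is the pointwise stabilizer of the hyperplane $\{z_k=0\}$.

A \emph{characteristic submanifold} of $X$ is a closed connected submanifold of real codimension two which is pointwise fixed by a Lie subgroup $H\cong\C^*$ of $G$.

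\begin{lemm} \label{lemm:char}
If a characteristic submanifold meets a chart, it does so in a coordinate hyperplane. Each hyperplane $\{z_k=0\}$ comes from exactly one characteristic submanifold, and this is pointwise fixed by $\gamma_k(\C^*)$.
\end{lemm}

\begin{proof}
Let $H\cong\C^*$ be a Lie subgroup of $G$. Its fixed set in any chart is a proper coordinate subspace. So each component of $X^H$ is a closed submanifold of codimension at least two, which meets each chart in a coordinate subspace or not at all. A characteristic submanifold fixed by $H$ is open and closed in such a component, hence equal to it. If it meets a chart, the intersection is therefore some $\{z_k=0\}$. Then $H\subset\gamma_k(\C^*)$, and equality holds because both groups are connected of dimension two. Thus our submanifold is the component of $X^{\gamma_k(\C^*)}$ containing $\{z_k=0\}$. Conversely, this component is characteristic.
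\end{proof}

Since finitely many charts cover $X$, the characteristic submanifolds are finite in number. We call them $X_1,\dots,X_m$ and set
\[
\Si(X):=\Bigl\{K\subset[m]\Bigm|\bigcap_{i\in K}X_i\ne\emptyset\Bigr\}.
\]

As in \cite{ifm13}, $X$ is oriented by the complex orientation of $G\cong G\iota$. This orientation extends uniquely over each chart, since $(\C^*)^n$ is connected and dense in $\C^n$. An equivariant diffeomorphism restricts to a translation on the open orbit, so it preserves this orientation. An \emph{omniorientation} is a choice of orientations of all the $X_i$, or equivalently of their normal bundles. We use the latter and speak of \emph{coorientations}. An \emph{isomorphism} of omnioriented topological toric manifolds is an equivariant diffeomorphism which respects these choices.

From now on $X$ is omnioriented. The homomorphism $\beta_i\colon\C^*\to G$ attached to $X_i$ in \cite{ifm13} is specified by the following condition.
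\begin{itemize}
\item[$(*)$] $\beta_i(\C^*)$ fixes $X_i$ pointwise, and each normal plane of $X_i$ has a complex structure, inducing the given orientation, for which every $\beta_i(h)$ acts as multiplication by $h$.
\end{itemize}

\begin{lemm} \label{lemm:atlas}
For each $i$ there is exactly one $\beta_i$ satisfying $(*)$. Every simplex of $\Si(X)$ lies in some $I\in\Si^{(n)}(X)$. For each such $I$, the map $\la_I$ is an isomorphism and there is a chart $\psi_I\colon U_I\to\C^I$, with $G$ acting through $\chi_I$, such that
\begin{equation} \label{trace}
X_i\cap U_I=
\begin{cases}
\{z_i=0\},\text{ cooriented by }z_i,&\text{if }i\in I,\\
\emptyset&\text{if }i\notin I.
\end{cases}
\end{equation}
The sets $U_I$ cover $X$.
\end{lemm}

\begin{proof}
Take any chart. By Lemma~\ref{lemm:char} we may label its $n$ coordinates by the set $I$ of those $i$ for which $X_i$ meets the chart. After replacing some $z_i$ by $\bar z_i$, we obtain \eqref{trace}. We use only charts normalized in this way.

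For $i\in I$, the homomorphism $\gamma_i$ fixes $X_i$ and satisfies the condition on the normal plane at every point of $\{z_i=0\}$. Suppose that a homomorphism $\gamma$ fixes $X_i$ and satisfies that condition at one such point. Then $\gamma=\gamma_i\circ\mu$ for an endomorphism $\mu$ of $\C^*$, and $\gamma(h)$ acts on the normal coordinate $z_i$ as multiplication by $\mu(h)$. The complex structure in $(*)$ is the action of $\gamma(\sqrt{-1})$, so it is multiplication by a complex number of square $-1$. The orientation forces this number to be $\sqrt{-1}$. Hence $\mu(h)=h$ and $\gamma=\gamma_i$.

It follows that two charts sharing a point of $X_i$ have the same $\gamma_i$. As $X_i$ is connected, all charts meeting it have the same $\gamma_i$, and this is the unique $\beta_i$. In particular $\la_I=\chi^{-1}$. The inverse of the chart is $z\mapsto\la_I(z)\iota$ on the dense set $(\C^*)^I$, so the chart is determined by $I$.

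Finally, $K\in\Si(X)$ if and only if $K$ is contained in the label set $I$ of some chart. Indeed, a common point of the $X_i$, $i\in K$, lies in a chart, and the origin of a chart lies in every $X_i$ with $i\in I$. So the label sets are exactly the maximal simplices.
\end{proof}

\begin{prop} \label{prop:fan}
$\De(X):=(\Si(X),\beta)$ is a complete non-singular topological fan of dimension $n$.
\end{prop}

\begin{proof}
Lemmas~\ref{lemm:basis} and~\ref{lemm:atlas} give $\dim\Si(X)=n-1$ and (F1). By Lemma~\ref{lemm:expansion} it remains to show that each $u\in\R^n$ has exactly one expansion. Choose $g\in G$ with $\ell(g)=u$. Since $X$ is compact, a subsequence of $g^\nu\iota$ $(\nu=1,2,\dots)$ converges to a point $x$. For $I\in\Si^{(n)}(X)$ write $u=\sum_{i\in I}t_ib_i$. By \eqref{log}, the $i$-th coordinate of $g^\nu\iota$ in $U_I$ has absolute value $\exp(-\nu t_i)$.

If we take $I$ with $x\in U_I$, then no $t_i$ can be negative, so $u$ has an expansion. Conversely, take any $I$ for which no $t_i$ is negative. The sequence then stays in the compact set $\psi_I^{-1}(D^I)$, so $x\in U_I$, and \eqref{trace} shows that
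\[
\{i\in I\mid t_i>0\}=\{i\in[m]\mid x\in X_i\}.
\]
The right hand side does not involve $I$. Thus all expansions of $u$ have the same support, and they coincide by (F1).
\end{proof}

\begin{rema}
Passing to a subsequence is necessary, because a coordinate with $t_i=0$ may rotate. For $\beta_1(h)=(h,|h|^{\sqrt{-1}})$, $\beta_2(h)=(1,h)$ and $g=(1/2,1)$ we have $\chi_{\{1,2\}}(g^\nu)=(2^{-\nu},2^{\sqrt{-1}\nu})$. For the same reason, the limit in \cite[Lemma 3.5 (1)]{ifm13} should be read as an accumulation point.
\end{rema}

\section{Construction of $X(\De)$ as an orbit closure} \label{sect:4}

Let $\De=(\Si,\beta)$ be a complete non-singular topological fan of dimension $n$. From here on $I$ and $J$ range over $\Si^{(n)}$. By Lemma~\ref{lemm:basis} each $\C^I$ is a representation space of $G$. The group acts by homeomorphisms on its one-point compactification $S_I:=\C^I\cup\{\infty\}$, fixing $\infty$.

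\begin{defi}
Let $e\in\prod_IS_I$ be the point whose components are all $\1$, so that $ge=(\chi_I(g))_I$. We define
\[
X(\De):=\overline{Ge}\subset\prod_IS_I,\qquad U_I(\De):=\{x\in X(\De)\mid x_I\ne\infty\}.
\]
\end{defi}

\begin{exam}
For $n=1$, $\beta_1(h)=h$ and $\beta_2(h)=h^{-1}$, the space $X(\De)$ is the graph of $z\mapsto1/z$ in $\C P^1\times\C P^1$.
\end{exam}

The space $X(\De)$ is compact and metrizable, and the $U_I(\De)$ are invariant open subsets. They cover $X(\De)$. Indeed, each $\ell(g)$ lies in some $\angle b_I$, so by \eqref{log} the orbit $Ge$ is contained in the closed set $\bigcup_I\{x\mid x_I\in D^I\}$, and hence so is its closure.

We shall see that one finite component of a point of $X(\De)$ determines all the others. On the open set $W_{IJ}:=\{z\in\C^I\mid z_i\ne0\text{ for }i\in I\backslash J\}$ we define a smooth map to $\C^J$ by
\begin{equation} \label{tran}
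\tau_{IJ}(z):=\Bigl(\prod_{i\in I\backslash J}\beta_i(z_i)\Bigr)\cdot z',\qquad
z'_j:=\begin{cases}z_j&\text{if }j\in I\cap J,\\ 1&\text{if }j\in J\backslash I,\end{cases}
\end{equation}
where the dot is the action of $G$ on $\C^J$. If $z=\chi_I(g)$, then $g=\prod_{i\in I}\beta_i(z_i)$ and $z'=\chi_J\bigl(\prod_{i\in I\cap J}\beta_i(z_i)\bigr)$. Hence $\tau_{IJ}(\chi_I(g))=\chi_J(g)$.

\begin{lemm} \label{lemm:key}
Let $x\in U_I(\De)$. If $x_I\in W_{IJ}$, then $x_J=\tau_{IJ}(x_I)$. Otherwise $x_J=\infty$.
\end{lemm}

\begin{proof}
Choose $g_\nu\in G$ with $g_\nu e\to x$. The first statement follows from the continuity of $\tau_{IJ}$. For the second, we assume $x_J\ne\infty$ and prove $x_I\in W_{IJ}$. Define $s^\nu,t^\nu\in\R^m$ by
\[
s^\nu_i:=-\log|\chi_I(g_\nu)_i|\quad(i\in I),\qquad t^\nu_j:=-\log|\chi_J(g_\nu)_j|\quad(j\in J),
\]
the other entries being $0$. Since $x_I$ and $x_J$ are finite, all entries are bounded below. Put $r^\nu:=s^\nu-t^\nu$. Then $\sum_ir^\nu_ib_i=0$ by \eqref{log}, and $r^\nu_i$ is bounded below for $i\notin J$ and bounded above for $i\notin I$.

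If the sequence $r^\nu$ were unbounded, then along a subsequence with $\|r^\nu\|\to\infty$ the vectors $r^\nu/\|r^\nu\|$ would converge to some $r\ne0$ with
\[
\sum_ir_ib_i=0,\qquad r_i\ge0\ \text{ for }i\notin J,\qquad r_i\le0\ \text{ for }i\notin I.
\]
The positive part of $r$ is supported in $I$ and its negative part in $J$. They would be two different expansions of one vector, contrary to Lemma~\ref{lemm:expansion}. So $r^\nu$ is bounded. For $i\in I\backslash J$ we have $s^\nu_i=r^\nu_i$, and hence $(x_I)_i\ne0$.
\end{proof}

\begin{prop} \label{prop:manifold}
$X(\De)$ is a topological toric manifold with charts $U_I(\De)\to\C^I$, $x\mapsto x_I$. It has an omniorientation for which these charts satisfy \eqref{trace} and $\De(X(\De))=\De$.
\end{prop}

\begin{proof}
The projection $X(\De)\to S_I$ is a closed map, because $X(\De)$ is compact. Its image contains $(\C^*)^I$, so it is onto. Its restriction over $\C^I$ is injective by Lemma~\ref{lemm:key}, and is therefore an equivariant homeomorphism $U_I(\De)\to\C^I$. By the same lemma the transition maps are the $\tau_{IJ}$, which are smooth. Thus $X(\De)$ is a closed smooth manifold. In each chart the action is the faithful smooth representation $\chi_I$ and the dense orbit $Ge$ is the open set $(\C^*)^I$. This proves the first statement.

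For $i\in[m]$, let $X_i$ be the union of the hyperplanes $\{z_i=0\}\subset U_I(\De)$ over all $I\ni i$. There is at least one such $I$ by Lemma~\ref{lemm:expansion}. By Lemma~\ref{lemm:key}, the hyperplane $\{z_i=0\}\subset U_I(\De)$ misses $U_J(\De)$ when $i\notin J$. When $i\in J$, the map \eqref{tran} multiplies $z_i$ by a nowhere zero complex function of the other coordinates. So the hyperplanes and their coorientations by $z_i$ agree on overlaps, and $X_i$ is a closed cooriented submanifold satisfying \eqref{trace}. It is connected, since each of these hyperplanes contains the point $\lim_{h\to0}\beta_i(h)e$. The charts also show that $\beta_i$ satisfies $(*)$ for $X_i$.

The $X_i$ are therefore characteristic submanifolds. By \eqref{trace} they are distinct and account for all coordinate hyperplanes, so there are no others by Lemma~\ref{lemm:char}. Again by \eqref{trace}, $\bigcap_{i\in K}X_i\ne\emptyset$ if and only if $K$ lies in some $I$, that is, $K\in\Si$. Hence $\De(X(\De))=\De$.
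\end{proof}

\section{Classification of topological toric manifolds} \label{sect:5}

The definition of $\De(X)$ involves no choice except the numbering of the $X_i$, so isomorphic manifolds have equivalent fans. Renumbering the vertices of $\De$ only permutes factors and coordinates in $\prod_IS_I$, so equivalent fans give isomorphic manifolds.

\begin{theo} \label{theo:class}
We have $\De(X(\De))=\De$ for every complete non-singular topological fan $\De$, and every omnioriented topological toric manifold $X$ is isomorphic to $X(\De(X))$. Consequently $X\mapsto\De(X)$ and $\De\mapsto X(\De)$ induce mutually inverse bijections between isomorphism classes and equivalence classes.
\end{theo}

\begin{proof}
The first statement is part of Proposition~\ref{prop:manifold}. For the second, put $\De=\De(X)$ and extend each chart $\psi_I\colon U_I\to\C^I$ of Lemma~\ref{lemm:atlas} to $f_I\colon X\to S_I$ by sending $X\backslash U_I$ to $\infty$. This map is equivariant. It is continuous, because the preimage of a compact subset of $\C^I$ is compact and hence closed in $X$.

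The map $f=(f_I)_I\colon X\to\prod_IS_I$ sends $\iota$ to $e$. Since $X$ is compact and $G\iota$ is dense in it, $f(X)=\overline{Ge}=X(\De)$. Moreover $f^{-1}(U_I(\De))=U_I$, and in the two charts $f$ is the identity of $\C^I$. So $f$ is an equivariant diffeomorphism onto $X(\De)$. It preserves the omniorientations, since \eqref{trace} holds on both sides.
\end{proof}

\section{Relation with the quotient construction} \label{sect:6}

In \cite{ifm13} the manifold attached to $\De$ is $U(\Si)/\Ker\la$, where $\la:=\la_{[m]}\colon(\C^*)^m\to G$ and
\[
U(\Si):=\bigcup_IU(I),\qquad U(I):=\{z\in\C^m\mid z_k\ne0\text{ for }k\notin I\}.
\]
The group $G=(\C^*)^m/\Ker\la$ acts on the quotient. The charts are parametrized by the slices $\{z\mid z_k=1\text{ for }k\notin I\}=\C^I$, and the image of $\{z_i=0\}$ is cooriented by $z_i$. The next proposition is not needed for Theorem~\ref{theo:class}. It shows that the theorem also holds with this definition of $X(\De)$.

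\begin{prop}
There is an equivariant homeomorphism $U(\Si)/\Ker\la\to X(\De)$ which is the identity of $\C^I$ in each chart. It is thus an isomorphism of omnioriented topological toric manifolds.
\end{prop}

\begin{proof}
Let $\varphi_I\colon\C^I\to U_I(\De)$ be the inverse of the chart, and define
\[
q(z):=\Bigl(\prod_{k\notin I}\beta_k(z_k)\Bigr)\cdot\varphi_I\bigl((z_i)_{i\in I}\bigr)\qquad\text{for }z\in U(I).
\]
On the dense subset $(\C^*)^m$ this is $\la(z)e$ for every $I$. So these maps fit together to a continuous map $q\colon U(\Si)\to X(\De)$ with $q(hz)=\la(h)q(z)$ for $h\in(\C^*)^m$. By \eqref{trace}, $q(z)\in X_i$ if and only if $z_i=0$, and hence $q^{-1}(U_I(\De))=U(I)$.

Every $\Ker\la$-orbit in $U(I)$ meets the slice $\C^I$: given $z$, take $h_k=z_k^{-1}$ for $k\notin I$ and use the surjectivity of $\la_I$ to choose the remaining $h_i$ so that $\la(h)=1$. On the slice we have $q=\varphi_I$. Therefore the continuous map $U(I)/\Ker\la\to U_I(\De)$ induced by $q$ is inverse to the continuous map $U_I(\De)\cong\C^I\to U(I)/\Ker\la$, and the proposition follows.
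\end{proof}

\end{document}
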